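\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\bb{\mathbf{b}}
\newcommand\Src{\ensuremath{\mathrm{PCF}^{\mathit{ref,lin}}_{\bb}}}
\newcommand\Tgt{\ensuremath{\mathrm{PCF}_{\bb}}}
\newcommand\kw[1]{\mathtt{#1}}
\newcommand\fail{\kw{fail}}
\newcommand\tout{\kw{timeout}}
\newcommand\unit{\kw{unit}}
\newcommand\op{\kw{op}}
\newcommand\Let[2]{\kw{let}\;#1=#2\;\kw{in}\;}
\newcommand\If[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand\mkref{\kw{ref}\;}
\newcommand\tref{\;\kw{ref}}
\newcommand\Y{\mathbf{Y}}
\newcommand\fun[1]{\stackrel{#1}{\to}}
\newcommand\rfun[1]{\stackrel{#1}{\leadsto}}
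\newcommand\pack[1]{\kw{pack}_{#1}}
\newcommand\unpack[2]{\kw{unpack}_{#1}(#2);\,}
\newcommand\J[5]{#1\vdash #2:#3\dashv #4\Longrightarrow #5}
\newcommand\use[2]{{\uparrow}_{#1}^{#2}}
\newcommand\clo[2]{\langle #1,#2\rangle}
\newcommand\ev[1]{\Downarrow_{#1}}
\newcommand\st{\mathrm{st}}
\newcommand\own{\mathrm{own}}
\newcommand\dom{\mathrm{dom}}
\newcommand\cl[3]{\{#1\hookrightarrow^{#2}#3\}}
\newcommand\rn[1]{\textsc{#1}}
\newcommand\Rule[3]{\dfrac{#2}{#3}\;\;\mbox{\rn{#1}}}

\title{On the Correctness of Local Store Passing for Linear References}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi identified a fragment of finitary PCF with references in which
recursive higher-order functions may capture mutable cells and
reachability is nevertheless decidable. The result rests on the
correctness of a translation that turns each closure into pure code paired
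with a local store. The original correctness proof takes ten lemmas,
among them type preservation and a simulation in each direction.
We prove the same theorem by one short induction. Source and target values
are related without mentioning the heap, and the heap is described by
a flat collection of disjoint pointer chains. Creating, moving and calling
closures only regroups this collection, so the reasoning about mutation
is confined to the three reference primitives.
\end{abstract}

\section{Introduction}

Ong's theorem on higher-order model checking~\cite{Ong06} implies that one
can decide whether a program of finitary PCF reaches a failure. Automated
verifiers for functional programs have been built on this
fact~\cite{Kob13,KSU11}. With Boolean references the problem becomes
undecidable (see \cite[Section~3.4]{Kob25}).

Kobayashi~\cite{Kob25} recovered decidability by means of a type system
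that forbids aliasing but lets closures, including recursive ones, own
references and other closures. It accepts, for instance, the following
generator of switches.
\begin{verbatim}
    let make () = let x = ref false in fun () -> (x := not !x; !x)
\end{verbatim}
His translation represents each switch by a pair of a Boolean and a pure
function, which receives the current Boolean and returns the next one along
with its result. The main theorem of \cite{Kob25} says that a well-typed
program fails exactly when its translation does. Over the Booleans this
gives decidability. Over the integers it allows a verifier for pure programs
to be used on programs with references.

The only proof we are aware of is the original one
\cite[Appendix~A]{Kob25}, which consists of ten lemmas. It introduces a typing
of run-time states and proves that evaluation preserves it. It shows that
unowned parts of the heap can be removed from an evaluation and put back.
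It then relates source and target states, dividing the heap recursively among
nested closures, and proves a forward and a backward simulation.
Preservation and the two simulations are three long inductions over the
whole language.

This paper gives a short, self-contained proof of the full theorem, covering
both base types, nested references, and higher-order and recursive
closures. The simplification has two sources.
\begin{itemize}
\item We take the heap out of the relation between values. The references that a
value holds, directly or through closures, never change, and they line up
with the components of its store in the target program. The whole heap
invariant is therefore a flat multiset of claims of the form ``this
reference leads to that constant''. No heap is ever divided, and no typing of
run-time states is needed.
\item We compare the two programs under a common bound on the depth of
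calls, and carry along arbitrary extra claims that must stay true.
With these two standard devices, one induction gives both directions of the
theorem, and no lemma about evaluation in a smaller or larger heap is needed.
\end{itemize}
Apart from that induction (Lemma~\ref{lem:main}), the proof uses one
elementary lemma about pointer chains (Lemma~\ref{lem:heap}).

Section~\ref{sec:pre} recalls the languages, the translation and the theorem.
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:rel} credits
earlier work, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}

The languages and the translation in this section are those
of~\cite{Kob25}; Remarks~\ref{rem:let} and~\ref{rem:trim} account for the two
points where our presentation differs. Fix $\bb\in\{\kw{bool},\kw{int}\}$.
We let $\beta$ range over the base types $\unit$ and $\bb$, and $c$ over
their constants. Each $\op$ denotes a total function
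$\llbracket\op\rrbracket$ on constants of type $\bb$.
As a condition, an integer counts as true if it is non-zero.

\subsection{The Languages \Src{} and \Tgt{}}

Terms $M$ and abstractions $F$ of the source language \Src{} are
\begin{align*}
M ::={}& \fail\mid c\mid x\mid \op(x_1,\dots,x_k)\mid \mkref x\mid {!x}\mid y:=x
 \mid F\mid f\,x\\
 \mid{}& \Let{x}{M_1}M_2\mid \If{x}{M_1}{M_2},\\
F ::={}& \lambda x.M\mid \Y(\lambda f.\lambda x.M).
\end{align*}
We take the bound variables of a source program to be pairwise distinct.
The target language \Tgt{}, with terms $N$, has no references. It has the
other constructs, tuples, projections, and general applications $N_1N_2$.
Tuple patterns abbreviate projections.

Both languages have the usual call-by-value big-step semantics with
environments. A source value $u,v$ is a constant, a location $\ell$, or a
closure $\clo{F}{R}$. An environment $R$ maps variables to values, and a heap
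$H$ maps locations to values; both are finite.
We index evaluation by a bound $n$ on the nesting depth of calls. In
$(M,R,H)\ev{n}a$, the outcome $a$ is a pair $(v,H')$ or one of the two
\emph{aborts} $\fail$ and $\tout$. The rules are in Figure~\ref{fig:sem}, where
fresh locations are picked by an arbitrary fixed policy.

\begin{figure}[t]
\small
\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
(\fail,R,H)\ev{n}&\fail &
(\op(x_1,\dots,x_k),R,H)\ev{n}&(\llbracket\op\rrbracket(R(x_1),\dots,R(x_k)),H)\\[2pt]
(c,R,H)\ev{n}&(c,H) &
(\mkref x,R,H)\ev{n}&(\ell,H\{\ell\mapsto R(x)\})\quad(\ell\notin\dom(H))\\[2pt]
(x,R,H)\ev{n}&(R(x),H) &
(!x,R,H)\ev{n}&(H(R(x)),H)\\[2pt]
(F,R,H)\ev{n}&(\clo{F}{R},H) &
(y:=x,R,H)\ev{n}&((),H\{R(y)\mapsto R(x)\})
\end{array}
\]
\[
\frac{(M_1,R,H)\ev{n}(v,H_1)\qquad (M_2,R\{x\mapsto v\},H_1)\ev{n}a}
     {(\Let{x}{M_1}M_2,R,H)\ev{n}a}
\qquad
\frac{(M_1,R,H)\ev{n}a\qquad a\mbox{ is an abort}}
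     {(\Let{x}{M_1}M_2,R,H)\ev{n}a}
\]
\[
\frac{(M_i,R,H)\ev{n}a\qquad i=1\mbox{ if $R(x)$ is true, }i=2\mbox{ if it is false}}
     {(\If{x}{M_1}{M_2},R,H)\ev{n}a}
\qquad
(f\,x,R,H)\ev{0}\tout
\]
\[
\frac{R(f)=\clo{F}{R_0}\qquad (M_0,R_0\{g\mapsto R(f),\,y\mapsto R(x)\},H)\ev{n}a}
     {(f\,x,R,H)\ev{n+1}a}
\]
\caption{Evaluation of source terms. In the last rule, $F$ is
$\Y(\lambda g.\lambda y.M_0)$ or $\lambda y.M_0$; in the latter case the binding
of $g$ is left out.}
\label{fig:sem}
\end{figure}

Target values $w$ are constants, tuples, and closures over target
environments $S$. The judgment $(N,S)\ev{n}a$ is defined in the same way, without a heap.
Subterms of tuples, projections and applications are evaluated from left to
right, aborts propagate, and only entering a function body decreases $n$.

For each $n$, evaluation has at most one outcome. A closed term
\emph{reaches $\fail$} if, from the empty environment and heap, its outcome is
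$\fail$ for some $n$. This is the ordinary notion: a finite derivation in the
unindexed semantics has bounded call depth, and an indexed derivation with outcome
$\fail$ contains no timeout.

\subsection{Translation from \Src{} to \Tgt{}}

Source types are given by
\[
\rho::=\bb\mid\rho\tref,\qquad
\tau::=\unit\mid\rho\mid\tau_1\fun{m}\tau_2,\qquad
\sigma::=\tau\mid\tau_1\rfun{\Delta}\tau_2 .
\]
A type environment $\Gamma$ is a sequence of bindings $x:\sigma$ for distinct
variables. The letter $\Delta$ is reserved for sequences of bindings $x:\tau$,
and $\subseteq$ means ``is a subsequence of''.
A closure of type $\tau_1\fun{m}\tau_2$ owns $m$ references. The type
$\tau_1\rfun{\Delta}\tau_2$ is given to a recursive function inside its own body,
where the captured variables $\Delta$ are directly accessible.
The \emph{size} of a type is
\[
|\beta|=|\tau_1\rfun{\Delta}\tau_2|=0,\qquad |\rho\tref|=1,\qquad |\tau_1\fun{m}\tau_2|=m,
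\]
and $|\Gamma|$ is the sum of the sizes in $\Gamma$. Values of a type $\tau$ may be
shared just when $|\tau|=0$. Accordingly, $\Gamma\use{x}{\tau}$ is $\Gamma$ if
$|\tau|=0$, and $\Gamma\setminus x$ otherwise.

The translation represents a reference, however deeply nested, by the constant
to which it leads, and a closure $f$ by a pair $(f.\kw{st},f.\kw{code})$.
Types are translated by
\[
\unit^\sharp=\unit,\qquad \rho^\sharp=\bb,\qquad
(\tau_1\fun{m}\tau_2)^\sharp=\bb^m\times C_m,\qquad
(\tau_1\rfun{\Delta}\tau_2)^\sharp=C_{|\Delta|},
\]
where $C_m$ is $\tau_1^\sharp\times\bb^m\to\tau_2^\sharp\times\tau_1^\sharp\times\bb^m$.

A target value $w$ representing a value of type $\sigma$ has a \emph{store}
$\st_\sigma(w)\in\bb^{|\sigma|}$. It is the one-element tuple $(w)$ if $\sigma$ is a
reference type, the first component of $w$ if $\sigma$ is $\tau_1\fun{m}\tau_2$, and
empty otherwise. We write $w[s]$ for $w$ with its store replaced by $s$.
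Likewise, $\st_\Gamma(S)\in\bb^{|\Gamma|}$ is the concatenation of the stores of the
variables of $\Gamma$, in order, and $S[\Gamma:=s]$ is $S$ with these stores replaced by
the corresponding blocks of $s$. Two target idioms, built from lets, tuples and
projections, implement these operations: in an environment $S$,
\[
\pack{\Gamma}\mbox{ evaluates to }\st_\Gamma(S),\qquad
\unpack{\Gamma}{h}N\mbox{ evaluates $N$ in }S[\Gamma:=S(h)].
\]
Auxiliary variables such as $h$ and $r$ differ from all source variables, and we
omit their bindings when displaying environments.

Figure~\ref{fig:tr} defines the judgment $\J{\Gamma}{M}{\tau}{\Gamma'}{N}$.
Erasing ``$\Longrightarrow N$'' gives the type system, in which $\Gamma$ and
$\Gamma'$ list the variables usable before and after $M$. The term $N$ computes the
result of $M$ together with the final store of $\Gamma'$.
A judgment is well formed only if $\Delta\subseteq\Gamma$ for every binding
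$f:\tau_1\rfun{\Delta}\tau_2$ in $\Gamma$. The rules can only delete bindings from
$\Gamma$, so $\Gamma'\subseteq\Gamma$ in every derivable judgment.

\begin{figure}[t]
\small
\[
\begin{array}{lll}
\rn{Fail}&\J{\Gamma}{\fail}{\beta}{\Gamma}{(\fail,\pack{\Gamma})}\\[3pt]
\rn{Const}&\J{\Gamma}{c}{\beta}{\Gamma}{(c,\pack{\Gamma})}&\mbox{if $c$ has type $\beta$}\\[3pt]
\rn{Op}&\J{\Gamma}{\op(x_1,\dots,x_k)}{\bb}{\Gamma}{(\op(x_1,\dots,x_k),\pack{\Gamma})}
  &\mbox{if all }\Gamma(x_i)=\bb\\[3pt]
\rn{Var}&\J{\Gamma}{x}{\tau}{\Gamma\use{x}{\tau}}{(x,\pack{\Gamma\use{x}{\tau}})}
  &\mbox{if }\Gamma(x)=\tau\\[3pt]
\rn{Mkref}&\J{\Gamma}{\mkref x}{\rho\tref}{\Gamma\use{x}{\rho}}{(x,\pack{\Gamma\use{x}{\rho}})}
  &\mbox{if }\Gamma(x)=\rho\\[3pt]
\rn{Deref}&\J{\Gamma}{{!x}}{\rho}{\Gamma\use{x}{\rho}}{(x,\pack{\Gamma\use{x}{\rho}})}
  &\mbox{if }\Gamma(x)=\rho\tref\\[3pt]
\rn{Assign}&\J{\Gamma}{y:=x}{\unit}{\Gamma\use{x}{\rho}}{\Let{y}{x}((),\pack{\Gamma\use{x}{\rho}})}
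  &\mbox{if }\Gamma(x)=\rho,\ \Gamma(y)=\rho\tref
\end{array}
\]
\[
\Rule{If}{\Gamma(x)=\bb\qquad \J{\Gamma}{M_i}{\tau}{\Gamma'}{N_i}\quad(i=1,2)}
{\J{\Gamma}{\If{x}{M_1}{M_2}}{\tau}{\Gamma'}{\If{x}{N_1}{N_2}}}
\]
\[
\Rule{Let}{\J{\Gamma}{M_1}{\tau_1}{\Gamma_1}{N_1}\qquad
 \J{\Gamma_1,x:\tau_1}{M_2}{\tau}{\Gamma_2}{N_2}\qquad \Gamma'=\Gamma_2\setminus x}
{\begin{array}{c}\Gamma\vdash\Let{x}{M_1}M_2:\tau\dashv\Gamma'\Longrightarrow{}\\
 \Let{(x,h_1)}{N_1}\unpack{\Gamma_1}{h_1}\Let{(r,h_2)}{N_2}(r,h_2|_{|\Gamma'|})\end{array}}
\]
\[
\Rule{App}{\Gamma(f)=\tau_1\fun{m}\tau\qquad\Gamma(x)=\tau_1}
{\begin{array}{c}\Gamma\vdash f\,x:\tau\dashv\Gamma\Longrightarrow{}\\
 \Let{(r,x,h)}{f.\kw{code}\,(x,f.\kw{st})}\Let{f}{(h,f.\kw{code})}(r,\pack{\Gamma})\end{array}}
\]
\[
\Rule{RApp}{\Gamma(f)=\tau_1\rfun{\Delta}\tau\qquad\Gamma(x)=\tau_1\qquad
 \Delta\subseteq\Gamma\setminus\{f,x\}}
{\begin{array}{c}\Gamma\vdash f\,x:\tau\dashv\Gamma\Longrightarrow{}\\
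 \Let{h}{\pack{\Delta}}\Let{(r,x,h')}{f\,(x,h)}\unpack{\Delta}{h'}(r,\pack{\Gamma})\end{array}}
\]
\[
\Rule{Fun}{\J{\Theta}{M_0}{\tau_2}{\Theta}{N_0}}
{\J{\Gamma}{F}{\tau_1\fun{|\Delta|}\tau_2}{\Gamma'}{((\pack{\Delta},F^\sharp),\pack{\Gamma'})}}
\]
In \rn{Fun}, $\Delta$ is the restriction of $\Gamma$ to the free variables of $F$
(it must contain no $\leadsto$-type), and $\Gamma'$ is $\Gamma$ without those
bindings of $\Delta$ that have positive size. Moreover,
\[
\begin{array}{lll}
\Theta=(\Delta,\,y:\tau_1), & F^\sharp=K & \mbox{if }F=\lambda y.M_0,\\
\Theta=(\Delta,\,g:\tau_1\rfun{\Delta}\tau_2,\,y:\tau_1), & F^\sharp=\Y(\lambda g.K)
 & \mbox{if }F=\Y(\lambda g.\lambda y.M_0),
\end{array}
\]
where $K=\lambda(y,h).\,\unpack{\Delta}{h}\Let{(r,h')}{N_0}\unpack{\Theta}{h'}(r,y,\pack{\Delta})$.
\caption{Typing and translation, after \cite[Figure~6]{Kob25}.
The tuple $h|_m$ consists of the first $m$ components of $h$.}
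\label{fig:tr}
\end{figure}

Our goal is the following theorem, in which $\epsilon$ is the empty type environment.

\begin{theorem}[{\cite[Theorem~4.1]{Kob25}}]\label{th:main}
Let $\J{\epsilon}{M}{\beta}{\epsilon}{N}$. Then $M$ reaches $\fail$ if and only if
$N$ reaches $\fail$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~4.2]{Kob25}}]
For $\bb=\kw{bool}$, one can decide whether a given term $M$ with
$\epsilon\vdash M:\beta\dashv\epsilon$ reaches $\fail$.
\end{corollary}
\begin{proof}
Find a derivation for $M$ by enumeration, and let $N$ be its translation.
Each rule of Figure~\ref{fig:tr} maintains the property that its output has the
simple type $\tau^\sharp\times\bb^{|\Gamma'|}$ under $\Gamma^\sharp$. So the first
projection of $N$ is a closed term of base type. For such terms of the call-by-value simply typed
$\lambda$-calculus with recursion and finite base types, reachability of $\fail$ is
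decidable~\cite{Ong06,Kob13}; tuples are removed as usual, by
continuation passing and currying. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{remark}\label{rem:let}
The rule for $\kw{let}$ printed in \cite{Kob25} returns the result of $N_2$ as it is.
If $x$ has positive size and survives in $\Gamma_2$, the returned store then has
surplus components at its end, so the output does not have the intended type.
We cut these components off. Theorem~\ref{th:main} also holds for the printed rule.
The store returned by a translated term is read only by $\kw{unpack}$, whose projections ignore
any surplus, so it is enough to allow trailing components after $h$ in
Lemma~\ref{lem:main}.
\end{remark}

\section{Correctness of the Translation}\label{sec:proof}

\subsection{Overview}

Consider the following program, where compound operands abbreviate lets.
\[
\Let{x}{\mkref 3}\Let{y}{\mkref(\mkref 5)}\Let{f}{\lambda z.\,(x:={!x}+z)}f\,1
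\]
After the first two definitions, $x$ and $y$ are bound to locations $\ell_x$ and
$\ell_y$ in the source, and to $3$ and $5$ in the target. All we need to know about
the heap is that two \emph{claims} hold along disjoint paths: $\ell_x$ leads to $3$ in one step,
and $\ell_y$ leads to $5$ in two steps.

When $f$ is created, $x$ moves into the closure and $3$ moves into the store
of $f$. The two claims stay the same; the first is merely attributed to $f$ instead
of $x$. The call hands the first claim to the function body and sets the second
aside. Only the assignment changes a claim, replacing $3$ by $4$.
The proof below follows this pattern for every program.

\subsection{Correspondence of Run-Time States}

Fix a derivation $\mathcal D$ as in Theorem~\ref{th:main}. Evaluation creates no new
terms, so every source abstraction $F$ met at run time occurs in the program. Its
instance of \rn{Fun} in $\mathcal D$ determines its type $\tau_F$, its captured
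environment $\Delta_F$, and its code $F^\sharp$.

The first definition says that two values have the same shape and corresponding code.

\begin{definition}\label{def:approx}
The relations $v\approx_\tau w$ and $R\approx_\Gamma S$ are defined inductively:
\begin{itemize}
\item $c\approx_\beta c$ for every constant $c$ of type $\beta$.
\item $\ell\approx_{\rho\tref}c$ for every location $\ell$ and every constant $c$ of type $\bb$.
\item $\clo{F}{R}\approx_{\tau_F}(s,\clo{F^\sharp}{S})$ for every $s\in\bb^{|\Delta_F|}$,
provided $R\approx_{\Delta_F}S$.
\item $R\approx_\Gamma S$ if $R(x)\approx_\tau S(x)$ for each $x:\tau$ in $\Gamma$, and,
for each $f:\tau_1\rfun{\Delta}\tau_2$ in $\Gamma$, we have $R(f)=\clo{F}{R_0}$ and
$S(f)=\clo{F^\sharp}{S_0}$, where $\Delta_F=\Delta$,
$\tau_F=\tau_1\fun{|\Delta|}\tau_2$, $R_0\approx_\Delta S_0$, and $R_0$ agrees with
$R$ on $\dom(\Delta)$.
\end{itemize}
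\end{definition}
Neither a heap nor the contents of a store plays any role here. In particular,
$R\approx_\Gamma S$ is preserved by replacing stores in $S$, by dropping bindings from
$\Gamma$, and by binding a variable that does not occur in $\Gamma$.

The second definition describes heaps. We write $+$ for multiset union, and
$\bb\tref^k$ for $\bb$ followed by $k$ copies of $\kw{ref}$.

\begin{definition}
A \emph{claim} is an expression $u\hookrightarrow^k c$, where $u$ is a source value,
$k\ge0$, and $c$ is a constant of type $\bb$. It holds in $H$ if there are
$u_0,\dots,u_k$ with $u_0=u$, $u_k=c$, and $H(u_i)=u_{i+1}$ for all $i<k$. The locations
$u_0,\dots,u_{k-1}$ form its \emph{path}. For a finite multiset $X$ of claims,
$H\models X$ means that all of them hold in $H$ and that no location occurs twice in
their paths, taken together.
\end{definition}
Clearly $H\models X+Y$ implies $H\models X$. The next lemma is all we need to know
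about reading and writing cells.

\begin{lemma}\label{lem:heap}\leavevmode
\begin{enumerate}
\item If $H\models\cl{u}{k}{c}+X$ and $\ell\notin\dom(H)$, then
$H\{\ell\mapsto u\}\models\cl{\ell}{k+1}{c}+X$.
\item If $H\models\cl{\ell}{k+1}{c'}+\cl{u}{k}{c}+X$, then
$H\{\ell\mapsto u\}\models\cl{\ell}{k+1}{c}+X$.
\item If $H\models\cl{\ell}{k+1}{c}+X$, then $H\models\cl{H(\ell)}{k}{c}+X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), $\ell$ lies on no path of $\cl{u}{k}{c}+X$, so the update leaves these
paths intact; put $\ell$ in front of the path of $u$. In (3), remove $\ell$ from the front of
its path.
\end{proof}

The third definition pairs the references held by a source value with the components
of a store.

\begin{definition}
For $s\in\bb^{|\sigma|}$, the multiset $\own_\sigma(v,s)$ is empty if $|\sigma|=0$.
The other cases, and the extension to environments, are given by recursion on the source value:
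\begin{align*}
\own_{\bb\tref^k}(\ell,(c))&=\cl{\ell}{k}{c}\qquad(k\ge1),\\
\own_{\tau_F}(\clo{F}{R},s)&=\own_{\Delta_F}(R,s),\\
\own_{x_1:\sigma_1,\dots,x_m:\sigma_m}(R,s_1\cdots s_m)&=
 \textstyle\sum_i\own_{\sigma_i}(R(x_i),s_i)\qquad(s_i\in\bb^{|\sigma_i|}).
\end{align*}
(The second equation also holds when $|\tau_F|=0$, as both sides are then empty.)
For related values and environments we abbreviate
\[
[v,w]_\tau=\own_\tau(v,\st_\tau(w)),\qquad [R,S]_\Gamma=\own_\Gamma(R,\st_\Gamma(S)).
\]
\end{definition}
Thus $[R,S]_\Gamma$ is the sum of $[R(x),S(x)]_\tau$ over the bindings $x:\tau$ of
positive size in $\Gamma$, and $[R,S[\Gamma:=s]]_\Gamma=\own_\Gamma(R,s)$.
Also, for $\rho=\bb\tref^k$ and a constant $c$ of type $\bb$,
\begin{equation}\label{eq:ground}
u\approx_\rho c\ \mbox{ and }\ H\models[u,c]_\rho+X
\qquad\mbox{if and only if}\qquad H\models\cl{u}{k}{c}+X .
\end{equation}
For $k\ge1$ this is the definition, and for $k=0$ both sides say that $u=c$ and $H\models X$.

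\subsection{The Main Lemma}

In the following statement, $X$ stands for the claims that pending callers have set aside.

\begin{lemma}\label{lem:main}
Let $\J{\Gamma}{M}{\tau}{\Gamma'}{N}$ occur in $\mathcal D$, and suppose
$R\approx_\Gamma S$ and $H\models[R,S]_\Gamma+X$. For every $n$, either $(M,R,H)$ and
$(N,S)$ evaluate under $\ev{n}$ to the same abort, or
\[
(M,R,H)\ev{n}(v,H')\quad\mbox{and}\quad(N,S)\ev{n}(w,h),
\]
where $v\approx_\tau w$, $h\in\bb^{|\Gamma'|}$, and
\begin{equation}\label{eq:goal}
H'\models[v,w]_\tau+\own_{\Gamma'}(R,h)+X .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $M$. If an application of the induction
hypothesis yields an abort, it propagates on both sides and we are done, so we
consider only normal results. When $h$ comes from evaluating $\pack{\Gamma'}$ in an
environment $S'$, the middle term of \eqref{eq:goal} is $[R,S']_{\Gamma'}$.

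\begin{itemize}
\item Cases \rn{Fail}, \rn{Const}, \rn{Op}, \rn{If}:
For \rn{Fail}, both sides fail. The environments $R$ and $S$ agree on variables of base
type. Hence \rn{Const} and \rn{Op} produce the same constant on both sides, and
\eqref{eq:goal} is the hypothesis on $H$. For \rn{If}, both sides select the same branch, to
which the induction hypothesis applies.

\item Case \rn{Var}:
Here $v=R(x)$, $w=S(x)$ and $H'=H$. Since $x$ is removed from $\Gamma$ unless it has
size $0$, we have $[R,S]_\Gamma=[v,w]_\tau+[R,S]_{\Gamma'}$, which gives \eqref{eq:goal}.

\item Case \rn{Fun}:
Here $v=\clo{F}{R}$, $w=(\st_\Delta(S),\clo{F^\sharp}{S})$ and $H'=H$. From
$R\approx_\Delta S$ we get $v\approx_\tau w$, and $[v,w]_\tau=[R,S]_\Delta$ by definition.
Each binding of positive size in $\Gamma$ lies in exactly one of $\Delta$ and $\Gamma'$.
So again $[R,S]_\Gamma=[v,w]_\tau+[R,S]_{\Gamma'}$.

\item Cases \rn{Mkref}, \rn{Assign}, \rn{Deref}:
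Let $\rho=\bb\tref^k$ be the type named in the rule, and put $c=S(x)$ and
$Y=[R,S]_{\Gamma\setminus x}+X$. We use \eqref{eq:ground} to read the hypothesis as a
list of claims. In the first two cases $x$ has type $\rho$, so $Y=[R,S]_{\Gamma'}+X$.

For $\mkref x$, we have $H\models\cl{R(x)}{k}{c}+Y$. The results are a fresh $\ell$ and
$c$, and Lemma~\ref{lem:heap}(1) gives $H'\models\cl{\ell}{k+1}{c}+Y$, which is \eqref{eq:goal}.

For $y:=x$, the variables differ because their types do. Thus
$H\models\cl{R(x)}{k}{c}+Y$, and $Y$ contains the claim
$R(y)\hookrightarrow^{k+1}S(y)$. By Lemma~\ref{lem:heap}(2), $H'$ satisfies $Y$ with this claim
replaced by $R(y)\hookrightarrow^{k+1}c$. That multiset is
$[R,S\{y\mapsto c\}]_{\Gamma'}+X$. Both sides return $()$, and $N$ packs in
$S\{y\mapsto c\}$, so \eqref{eq:goal} holds.

For $!x$, we have $H\models\cl{R(x)}{k+1}{c}+Y$. So $v=H(R(x))$ is defined, and
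Lemma~\ref{lem:heap}(3) with \eqref{eq:ground} gives $v\approx_\rho c$ and
$H\models[v,c]_\rho+Y$. If $k>0$, then $\Gamma'=\Gamma\setminus x$ and this is
\eqref{eq:goal}. If $k=0$, then $\Gamma'=\Gamma$ and \eqref{eq:goal} is the hypothesis on $H$.

\item Case \rn{Let}:
The induction hypothesis for $M_1$ gives results $(v_1,H_1)$ and $(w_1,h_1)$.
The two sides continue with $M_2$ and $N_2$ in
\[
R_1=R\{x\mapsto v_1\},\qquad S_1=S\{x\mapsto w_1\}[\Gamma_1:=h_1].
\]
As $\Gamma_1\subseteq\Gamma$, $x$ is new and $v_1\approx_{\tau_1}w_1$, we have $R_1\approx_{\Gamma_1,x:\tau_1}S_1$.
Moreover, \eqref{eq:goal} for $M_1$ says exactly that
$H_1\models[R_1,S_1]_{\Gamma_1,x:\tau_1}+X$. The induction hypothesis for $M_2$ therefore gives
$(v,H')$ and $(w,h_2)$ with $v\approx_\tau w$ and
\[
H'\models[v,w]_\tau+\own_{\Gamma_2}(R_1,h_2)+X .
\]
Now $\Gamma_2$ is either $\Gamma'$ or $(\Gamma',x:\tau_1)$, and $N$ returns the first
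$|\Gamma'|$ components of $h_2$. Discarding the claims of $x$, if any, yields \eqref{eq:goal}.

\item Cases \rn{App}, \rn{RApp}:
Let $\Omega$ be the part of $\Gamma$ that holds the store of the callee: the single
binding of $f$ for \rn{App}, and $\Delta$ for \rn{RApp}. In both cases
$x\notin\dom(\Omega)$; for \rn{App}, this is because $f$ and $x$ have different types.
By $R\approx_\Gamma S$, we have $R(f)=\clo{F}{R_0}$, and the code called by $N$ is
$\clo{F^\sharp}{S_0}$, where $R_0\approx_\Delta S_0$ for $\Delta=\Delta_F$. Furthermore,
\begin{equation}\label{eq:callee}
\own_\Omega(R,s)=\own_\Delta(R_0,s)\qquad\mbox{for all }s\in\bb^{|\Delta|}.
\end{equation}
For \rn{App} this is the definition of $\own$ on closures. For \rn{RApp} it holds because
$R$ and $R_0$ agree on $\dom(\Delta)$.

If $n=0$, both sides time out. Otherwise let $\J{\Theta}{M_0}{\tau}{\Theta}{N_0}$ be the
premise of \rn{Fun} for $F$. The term $N$ passes $S(x)$ and $s=\st_\Omega(S)$ to the code,
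so $M_0$ and $N_0$ are evaluated with bound $n-1$ in
\[
R_1=R_0\{g\mapsto R(f),\,y\mapsto R(x)\},\qquad
S_1=S_0\{g\mapsto\clo{F^\sharp}{S_0},\,y\mapsto S(x)\}[\Delta:=s],
\]
with $g$ left out if $F$ is not recursive. We have $R_1\approx_\Theta S_1$: on $\Delta$
because stores are irrelevant, on $y$ because $R(x)\approx_{\tau_1}S(x)$, and on $g$
because $R_1$ agrees with $R_0$ on $\dom(\Delta)$.
Let $Y$ be the part of $[R,S]_\Gamma$ contributed by variables other than $x$ and those of
$\Omega$. By \eqref{eq:callee},
\[
[R,S]_\Gamma=\own_\Delta(R_0,s)+[R(x),S(x)]_{\tau_1}+Y=[R_1,S_1]_\Theta+Y .
\]
So the induction hypothesis for $n-1$ applies, with $Y+X$ in place of $X$. It gives results
$(v,H')$ and $(w,s'\cdot t)$, where $v\approx_\tau w$, $s'\in\bb^{|\Delta|}$,
$t\in\bb^{|\tau_1|}$, and
\[
H'\models[v,w]_\tau+\own_\Delta(R_0,s')+\own_{\tau_1}(R(x),t)+Y+X .
\]
The source call returns $(v,H')$. The rest of $F^\sharp$ returns $(w,S(x)[t],s')$, after which
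$N$ returns $w$ and packs $\Gamma$ in $S'=S\{x\mapsto S(x)[t]\}[\Omega:=s']$.
By \eqref{eq:callee}, the three middle terms above add up to $[R,S']_\Gamma$.
This is \eqref{eq:goal}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:main} to the conclusion of $\mathcal D$, with $R$, $S$, $H$ and $X$ empty.
Since outcomes are unique, for each $n$ the outcome of $M$ is $\fail$ exactly when that of $N$ is.
\end{proof}

The same instance of the lemma shows that neither program gets stuck, that they diverge
together, and that they return the same constant when they terminate normally.

\begin{remark}\label{rem:trim}
We have used the ordinary semantics of references. The source semantics in
\cite[Appendix~A]{Kob25} additionally deletes bindings: a closure keeps only the free variables of
its code, and evaluation returns an environment from which the consumed variables have been
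removed. Our proof covers this variant too. It reads $R$ only on $\dom(\Gamma)$ (for the last
clause of Definition~\ref{def:approx}, by well-formedness), and it reads the environment of a closure
only on $\dom(\Delta_F)$. So it suffices to add to Lemma~\ref{lem:main} that the returned
environment agrees with $R$ on $\dom(\Gamma')$. This is immediate in each case, because the
deleted bindings are those that the typing rule removes.
\end{remark}

\section{Related Work}\label{sec:rel}

\paragraph{On the original proof.}
The type system, the translation and Theorem~\ref{th:main} are due to
Kobayashi~\cite{Kob25}. Definition~\ref{def:approx} descends from his correspondence of
run-time states, and the requirement that a recursive closure agree with the current
environment is taken from there. His relation, however, involves a heap at every type, and at a
closure it unpacks the current store into the captured environment. It therefore has to be
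re-established for the callee after each call. Ours is unaffected by execution, and everything that
changes is kept in one multiset.

\paragraph{Linear types and functional translations.}
Hofmann~\cite{Hof00} proved that in-place update implements the functional semantics of a
linearly typed first-order language. O'Connor et al.~\cite{Cogent} mechanized such a result for
Cogent. Like us, they let one correspondence relation serve as the run-time typing as well. Their
relation involves the heap and sets of pointers, and their language has neither recursion nor
closures that capture local variables. O'Connor, Linares Ar\'evalo and
Rizkallah~\cite{OLR26} propose expressing the guarantees of uniqueness types in separation
logic. Chargu\'eraud and Pottier~\cite{CP08} gave an earlier type-directed translation of
higher-order imperative programs that passes fragments of the store, for a calculus of
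capabilities. RustHorn~\cite{RustHorn} and Aeneas~\cite{Aeneas} eliminate references from
Rust programs and handle borrowing, which is absent here.

\paragraph{Frames and clocks.}
In the terms of separation logic~\cite{Rey02}, $H\models X$ is a separating conjunction of
chains of points-to assertions. Quantifying over $X$ in Lemma~\ref{lem:main} is the
familiar device of building the frame rule into the meaning of a specification; see, e.g.,
Birkedal, Torp-Smith and Yang~\cite{BTY06}. Bounding evaluation by a clock, so that one induction
also accounts for divergence, is likewise well known; see Owens et al.~\cite{OMKT16} for compiler
correctness and Amin and Rompf~\cite{AR17} for type soundness. We claim no novelty for
either device.

\section{Conclusion}\label{sec:conc}

We have reproved the correctness of Kobayashi's translation, and with it the decidability of his
fragment, by a single induction. The proof works because a value determines the references it
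holds, so that closures affect only how a flat multiset of claims is grouped. The extensions
sketched in \cite{Kob25}, such as fractional ownership, borrowing and higher-order references,
would need richer claims, and we have not treated them.

\end{document}
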